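\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\isom}{\cong}
\newcommand{\tensor}{\otimes}
\newcommand{\dbZ}{\mathbb{Z}}

\begin{document}

\title[Crossed homomorphisms and the descending central sequence]
{Crossed homomorphisms and the descending central sequence of absolute Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_F$ be the absolute Galois group of a field containing a root of unity of odd prime order $p$.
Efrat and Min\'a\v c proved that the third term of the descending $p$-central sequence of $G_F$ is cut out by the quotients $\dbZ/p^2$ and $M_{p^3}$.
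We give a short proof.
It has the same arithmetic input as the earlier ones, namely Kummer theory and the injectivity of the Galois symbol in degree $2$.
Their cohomological machinery is replaced by two direct computations with maps $G_F\to\dbZ/p^2$.
\end{abstract}

\maketitle

\section{Introduction}
Fix an odd prime $p$.
The \textbf{descending $p$-central sequence} of a profinite group $G$ consists of the closed subgroups
\[
G^{(1)}=G,\qquad G^{(i+1)}=(G^{(i)})^p[G^{(i)},G],
\]
where $[x,y]=x\inv y\inv xy$.
Write $M_{p^3}$ for the nonabelian group of order $p^3$ and exponent $p^2$.
The subject of this note is the following theorem of Efrat and Min\'a\v c \cite{EM11}.

\begin{mainthm}
Let $G=G_F$ be the absolute Galois group of a field $F$ which contains a primitive $p$th root of unity.
Then
\[
G^{(3)}=\bigcap\bigl\{N\trianglelefteq G \text{ open}\ \bigm|\ G/N\isom 1,\ \dbZ/p^2 \text{ or } M_{p^3}\bigr\}.
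\]
\end{mainthm}

Its counterpart for $p=2$ is due to Villegas \cite{Vil88} and to Min\'a\v c and Spira \cite[Cor.\ 2.18]{MSp96}.

The proof in \cite{EM11} embeds the dual of $G^{(2)}/G^{(3)}$ in $H^2(G/G^{(2)},\dbZ/p)$ by transgression, and describes the latter group by cup products and Bockstein elements.
It then computes the central extensions attached to certain classes, and returns to $G$ through Hoechsmann's theory of embedding problems.
The underlying duality was axiomatized in \cite{EM17}, and Topaz \cite{Top17} used the transgression to describe $G^{(2)}/G^{(3)}$ explicitly.
Efrat \cite{Efr23} later deduced the Main Theorem from the case of free groups by a general transfer principle, which again rests on transgression, Bockstein elements and embedding problems.

The proof given here needs none of these tools.
We regard $M_{p^3}$ as a group of affine transformations of $\dbZ/p^2$, so that a homomorphism $G\to M_{p^3}$ amounts to a crossed homomorphism $G\to\dbZ/p^2$.
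These are special cases of \emph{quadratic maps}, i.e., maps $f\colon G\to\dbZ/p^2$ for which $f(xy)-f(x)-f(y)$ is bi-additive and divisible by $p$.
The theorem comes down to two statements:
\begin{enumerate}
\item[(1)]
for any profinite group $G$, each element outside $G^{(3)}$ is detected by a quadratic map (Proposition \ref{separation});
\item[(2)]
for $G=G_F$, each quadratic map is a sum of crossed homomorphisms (Proposition \ref{sum}).
\end{enumerate}
As in \cite{EM11} and \cite{Efr23}, the only deep input is the injectivity part of the Merkurjev--Suslin theorem.
It cannot be avoided, since it is in turn an elementary consequence of the Main Theorem (\S6).

Each ingredient has a precedent.
For (1) we use Baer's abelian group law on a group of class $2$ and odd order \cite{Bae38}.
Detecting terms of central series by polynomial maps is an idea from the theory of dimension subgroups \cite{Pas79}; see also \cite{Har07}.
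The lifting of characters to crossed homomorphisms goes back to Labute \cite{Lab67}, and is the basis of the Kummerian property of Efrat and Quadrelli \cite{EQ19}.
The identity which proves (2) is a version, for maps on $G$, of an identity between tensors in the proof of \cite[Prop.\ 4.3]{EM11}.
It also reflects the known passage from Heisenberg extensions to $M_{p^3}$-extensions (\cite{Bra89}, \cite{Led05}).
What appears to be new is that Baer's construction lets the whole argument take place among maps on $G$, so that no cohomology group of a quotient of $G$ is ever computed.

In \S2 we prove (1), and in \S3 we record the two properties of $G_F$ which are needed.
In \S4 we prove (2) and the Main Theorem, in the stronger form \cite[Cor.\ 11.2]{EM11} which covers all groups of Galois relation type.
The last two sections are complements: \S5 treats $p=2$ and prime powers, and \S6 proves the converse mentioned above.

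\section{Quadratic maps}
Let $G$ be a profinite group.
All maps are assumed to be continuous.
We put $H^i(G)=H^i(G,\dbZ/p)$, with the trivial action, so that $H^1(G)=\Hom(G,\dbZ/p)$.

\subsection*{A)\ Definitions}
For a map $f$ from $G$ to a finite abelian group let
\[
\partial f(x,y)=f(xy)-f(x)-f(y).
\]
For $\psi,\chi\in H^1(G)$ we view $\psi\tensor\chi$ as the map $(x,y)\mapsto\psi(x)\chi(y)$.
This identifies $H^1(G)\tensor H^1(G)$ with the space of all bi-additive maps $G\times G\to\dbZ/p$, because each such map comes from a bilinear form on a finite elementary abelian quotient of $G$.
The cup product
\begin{equation}
\label{cup}
\cup\colon H^1(G)\tensor H^1(G)\to H^2(G)
\end{equation}
sends a bi-additive map to its cohomology class.
So, by definition, its kernel consists of the bi-additive maps of the form $\partial u$, with $u\colon G\to\dbZ/p$.

Given $f\colon G\to\dbZ/p^2$, let $\bar f$ be its reduction modulo $p$.
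Given a map $u$ with values in $\dbZ/p$, let $pu$ be its composition with the embedding $\dbZ/p\to\dbZ/p^2$, $1\mapsto p$.

\begin{defin}
A map $f\colon G\to\dbZ/p^2$ is \textbf{quadratic} if $\partial f=pB$ for some $B\in H^1(G)\tensor H^1(G)$.
A map $c\colon G\to\dbZ/p^2$ is a \textbf{crossed homomorphism} if there is $\psi\in H^1(G)$, called a \textbf{twist} of $c$, with
\begin{equation}
\label{crossed}
c(xy)=c(x)+(1+p\psi(x))c(y)\qquad(x,y\in G).
\end{equation}
\end{defin}

In both cases the reduction modulo $p$ lies in $H^1(G)$.
Equation (\ref{crossed}) says that $\partial c=p(\psi\tensor\bar c)$, so crossed homomorphisms are quadratic.
If $c$ is a crossed homomorphism, then so is $-c$.

\subsection*{B)\ Baer's group law}

\begin{prop}
\label{separation}
For every $\sigma\in G\setminus G^{(3)}$ there is a quadratic map $f$ on $G$ with $f(\sigma)\neq0$.
\end{prop}
\begin{proof}
Choose a finite quotient $P$ of $G/G^{(3)}$ in which $\sigma\neq1$.
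It suffices to construct $f$ on $P$.
The subgroup $Z=P^{(2)}$ is central, has exponent dividing $p$, and contains all $p$th powers and commutators.
Hence $b(x,y)=[x,y]^{(p+1)/2}$ defines a map $b\colon P\times P\to Z$ such that:
\begin{enumerate}
\item[(a)]
$b$ is multiplicative in each variable, and is trivial when either variable lies in $Z$;
\item[(b)]
$b(x,y)b(y,x)\inv=[x,y]$.
\end{enumerate}
Set
\[
x*y=xy\,b(x,y)\inv.
\]
By (a), both $(x*y)*z$ and $x*(y*z)$ equal $xyz\bigl(b(x,y)b(x,z)b(y,z)\bigr)\inv$.
By (b) and the identity $xy=yx[x,y]$, we have $x*y=y*x$.
Moreover, $x*y\equiv xy\pmod Z$, with equality when $y\in Z$.
Thus $1$ is neutral for $*$, the $p$th $*$-power of any element lies in $Z$, and its $p^2$th $*$-power is $1$.
So $(P,*)$ is a finite abelian group of exponent dividing $p^2$.

Take a homomorphism $f\colon(P,*)\to\dbZ/p^2$ with $f(\sigma)\neq0$.
From $xy=x*y*b(x,y)$ we get $\partial f=f\circ b$.
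The two group laws agree on $Z$, so $f$ restricts to a homomorphism $Z\to p\dbZ/p^2$.
By (a), $f$ is therefore quadratic.
\end{proof}

\section{Two properties of absolute Galois groups}

\begin{defin}
\label{type}
A profinite group $G$ has \textbf{Galois relation type} if:
\begin{enumerate}
\item[(i)]
the kernel of (\ref{cup}) is generated by the tensors $\psi\tensor\chi$ which it contains;
\item[(ii)]
there is $\xi\in H^1(G)$ such that every $\chi\in H^1(G)$ is the reduction of a crossed homomorphism $k_\chi$ with twist $\xi$.
\end{enumerate}
\end{defin}

\begin{prop}
\label{fields}
If the field $F$ contains a primitive $p$th root of unity, then $G_F$ satisfies {\rm(i)} and {\rm(ii)}.
\end{prop}
\begin{proof}
Fix a primitive $p^2$th root of unity $\zeta$ in the separable closure of $F$.
Kummer theory gives an isomorphism $F^\times/(F^\times)^p\to H^1(G_F)$, $a\mapsto\chi_a$, where $x(\sqrt[p]a)=\zeta^{p\chi_a(x)}\sqrt[p]a$.

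(i)\quad
By the Merkurjev--Suslin theorem (\cite{MSu82}, \cite[Th.\ 8.6.5]{GS06}), the Galois symbol $K_2^M(F)/p\to H^2(G_F)$, $\{a,b\}\mapsto\chi_a\cup\chi_b$, is injective.
By the definition of $K^M_2(F)$, this means that the kernel of (\ref{cup}) is generated by the tensors $\chi_a\tensor\chi_{1-a}$, $a\neq0,1$.

(ii)\quad
As $\zeta^p\in F$, the rule $x(\zeta)=\zeta^{1+p\xi(x)}$ defines $\xi\in H^1(G_F)$.
Given $a\in F^\times$, choose a $p^2$th root $\alpha$ of $a$, and define $k\colon G_F\to\dbZ/p^2$ by $x(\alpha)=\zeta^{k(x)}\alpha$.
Taking $p$th powers gives $\bar k=\chi_a$.
Applying $x$ to $y(\alpha)=\zeta^{k(y)}\alpha$ gives $k(xy)=k(x)+(1+p\xi(x))k(y)$.
\end{proof}

\begin{rem}
\label{Bockstein}
Definition \ref{type} is equivalent to \cite[Def.\ 3.1]{EM11} for the modulus $p$.
There (ii) is replaced by the existence of $\xi'\in H^1(G)$ with $\beta(\chi)+\chi\cup\xi'=0$ for all $\chi$, where $\beta$ is the Bockstein homomorphism; a third condition is vacuous for a prime modulus.
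To compare the two, lift $\chi$ to any map $\hat\chi\colon G\to\dbZ/p^2$.
Then $\partial\hat\chi=-pz$, where the cocycle $z$ represents $\beta(\chi)$.
A general lift $\hat\chi+pu$ is a crossed homomorphism with twist $\xi$ exactly when $\partial u=z+\xi\tensor\chi$.
Such a $u$ exists if and only if $\beta(\chi)+\xi\cup\chi=0$, so one takes $\xi'=-\xi$.
This comparison is not needed for the Main Theorem.
\end{rem}

\section{The intersection theorem}

\subsection*{A)\ Sums of crossed homomorphisms}

\begin{prop}
\label{sum}
On a group $G$ of Galois relation type, every quadratic map is a finite sum of crossed homomorphisms.
\end{prop}
\begin{proof}
Let $f$ be quadratic, say $\partial f=pB$, and put $\chi=\bar f$.
By (ii), $f=k_\chi+pu$ for some $u\colon G\to\dbZ/p$.
Then $\partial u=B-\xi\tensor\chi$ is bi-additive, so it lies in the kernel of (\ref{cup}).
By (i), $\partial u=\sum_{i=1}^n\partial u_i$ for some maps $u_i\colon G\to\dbZ/p$ with $\partial u_i=\psi_i\tensor\chi_i$.
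The remainder $u_0=u-\sum_{i=1}^nu_i$ satisfies the same equation with $\psi_0=\chi_0=0$.

For $0\leq i\leq n$ let $c_i=k_{\chi_i}+pu_i$.
Then $\bar c_i=\chi_i$ and
\[
\partial c_i=p\bigl((\xi+\psi_i)\tensor\chi_i\bigr),
\]
so $c_i$ is a crossed homomorphism with twist $\xi+\psi_i$.
Finally,
\[
f=k_\chi+\sum_{i=0}^n(c_i-k_{\chi_i}).
\qedhere
\]
\end{proof}

\subsection*{B)\ The affine group}
Consider the matrix group
\[
A=\left\{\begin{pmatrix}a&t\\0&1\end{pmatrix}\ \middle|\ a,t\in\dbZ/p^2,\ a\equiv1\bmod p\right\}.
\]
The homomorphisms $G\to A$ are exactly the maps
\begin{equation}
\label{rho}
\rho=\begin{pmatrix}1+p\psi&c\\0&1\end{pmatrix},
\end{equation}
where $c$ is a crossed homomorphism with twist $\psi$.

For $a=1+pe$ we have $1+a+\cdots+a^{p-1}=p+pe\binom p2=p$ in $\dbZ/p^2$, since $p$ is odd.
Therefore
\begin{equation}
\label{power}
\begin{pmatrix}a&t\\0&1\end{pmatrix}^p=\begin{pmatrix}1&pt\\0&1\end{pmatrix}.
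\end{equation}
Thus $A$ has exponent $p^2$.
It is nonabelian of order $p^3$, so $A\isom M_{p^3}$.
The matrices on the right of (\ref{power}) form a central subgroup of order $p$ with quotient $(\dbZ/p)^2$, whence $A^{(3)}=1$.

Denote by $\Delta$ the intersection of the open normal subgroups $N$ of $G$ with $G/N\isom1$, $\dbZ/p^2$ or $M_{p^3}$.

\begin{lem}
\label{vanishing}
If $G$ satisfies {\rm(ii)}, then every crossed homomorphism $c$ vanishes on $\Delta$.
\end{lem}
\begin{proof}
Suppose first that $\bar c\neq0$, and take $\rho$ as in (\ref{rho}).
By (\ref{power}), $\rho(G)$ contains an element of order $p^2$.
This element generates a subgroup of index $p$ in $A$, so $\rho(G)$ is either cyclic of order $p^2$ or all of $A$.
Hence $\Delta\leq\Ker(\rho)$, and $c$ vanishes on $\Delta$.

If $\bar c=0$, then $\partial c=0$, so $c=p\chi=p\cdot k_\chi$ for some $\chi\in H^1(G)$.
Either $\chi=0$, or the first case applies to $k_\chi$.
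\end{proof}

In view of Proposition \ref{fields}, the next result contains the Main Theorem.

\begin{thm}
\label{main}
Every profinite group $G$ of Galois relation type satisfies $G^{(3)}=\Delta$.
\end{thm}
\begin{proof}
The groups $1$, $\dbZ/p^2$, $M_{p^3}$ embed in $A$, and $A^{(3)}=1$.
Hence $G^{(3)}\leq\Delta$.
By Proposition \ref{sum} and Lemma \ref{vanishing}, all quadratic maps vanish on $\Delta$.
So $\Delta\leq G^{(3)}$, by Proposition \ref{separation}.
\end{proof}

\section{Prime powers}
In this section only, $p$ may be $2$.
Let $q=p^d$, and replace $p$ by $q$ in the definitions of $G^{(i)}$, $H^i(G)$, quadratic maps, crossed homomorphisms and $A$.
Call the resulting matrix group $A_q$.
As before, an element of $H^1(G)\tensor H^1(G)$ defines a bi-additive map.
Following \cite[Def.\ 3.1]{EM11}, Galois relation type now means (i), (ii) and
\begin{enumerate}
\item[(iii)]
for $1\leq i\leq d$, every homomorphism $G\to\dbZ/p^i$ lifts to $\dbZ/q$.
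\end{enumerate}
Proposition \ref{fields} and Remark \ref{Bockstein} carry over with the same proofs, and Kummer theory gives (iii) for $G_F$ when $F$ contains a primitive $q$th root of unity.
The following is an explicit form of \cite[Th.\ 5.2]{EM11}.

\begin{thm}
If $G$ has Galois relation type relative to $q$, then $G^{(3)}$ is the intersection of the kernels of all homomorphisms $G\to A_q$.
\end{thm}
\begin{proof}
The group $A_q$ is a central extension of $(\dbZ/q)^2$ by $\dbZ/q$, so these kernels contain $G^{(3)}$.
The description (\ref{rho}) and the proof of Proposition \ref{sum} hold with $q$ in place of $p$.
It therefore suffices to extend Proposition \ref{separation}, and for this we change the choice of $b$.

With $P$ and $Z$ as there, write $P/Z$ as a direct product of cyclic groups $\langle e_iZ\rangle$ of orders $q_i\mid q$.
Let $x_i\in\dbZ/q_i$ be the coordinates of $x\in P$.
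The commutator is bimultiplicative on $P/Z$, so the order of $[e_i,e_j]$ divides both $q_i$ and $q_j$, and
\[
b(x,y)=\prod_{i<j}[e_i,e_j]^{x_iy_j}
\]
is well defined and satisfies (a) and (b).
The same argument now gives $f\colon P\to\dbZ/q^2$ with $f(\sigma)\neq0$ and $\partial f=f\circ b$, which restricts to a homomorphism $Z\to q\dbZ/q^2$.
Write $f([e_i,e_j])=qa_{ij}$, and use (iii) to lift the $i$th coordinate to $\chi_i\in H^1(G)$.
On $G$ we get $\partial f=q\sum_{i<j}a_{ij}\,\chi_i\tensor\chi_j$, so $f$ is quadratic.
\end{proof}

The group $A_2$ is the dihedral group $D_4$ of order $8$.
Its proper subgroups are isomorphic to $1$, $\dbZ/2$, $(\dbZ/2)^2$ or $\dbZ/4$, and a normal subgroup with quotient $(\dbZ/2)^2$ is an intersection of two subgroups of index $2$.
For $q=2$ we thus recover the list $1$, $\dbZ/2$, $\dbZ/4$, $D_4$ of \cite{Vil88}, \cite{MSp96} and \cite[Cor.\ 11.3]{EM11}.

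\section{The role of the Galois symbol}
We return to an odd prime $p$, and show that condition (i) is necessary.
Equivalences of this kind are studied in general in \cite{Efr23}.

\begin{prop}
If $G$ satisfies {\rm(ii)} and $G^{(3)}=\Delta$, then $G$ satisfies {\rm(i)}.
\end{prop}
\begin{proof}
Let $f$ be a quadratic map.
Then $\partial f$ vanishes when either variable lies in $G^{(2)}$.
From $xy=yx[x,y]$ and $f(x^n)=nf(x)+\binom n2\partial f(x,x)$ we obtain
\begin{equation}
\label{values}
f([x,y])=\partial f(x,y)-\partial f(y,x),\qquad f(x^p)=p\bar f(x).
\end{equation}
It follows that $f$ induces a character $G^{(2)}/G^{(3)}\to p\dbZ/p^2$.
Since $G^{(3)}=\Delta$ and twists vanish on $G^{(2)}$, we see from (\ref{rho}) that the characters induced by crossed homomorphisms have trivial common kernel.
By Pontryagin duality, they generate the group of all characters.

Now let $\partial u$ lie in the kernel of (\ref{cup}).
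Then $pu$ is quadratic, so there are finitely many crossed homomorphisms $c_i$, with twists $\psi_i$, such that the quadratic map $g=pu-\sum c_i$ vanishes on $G^{(2)}$.
By (\ref{values}), $\partial g=pS$ with $S$ symmetric, and $\sum\bar c_i=-\bar g=0$.
Hence
\[
\partial u=S+\sum(\psi_i-\xi)\tensor\bar c_i.
\]
Here $(\psi_i-\xi)\tensor\bar c_i=\partial u_i$, where $pu_i=c_i-k_{\bar c_i}$.
Also, $S$ is a linear combination of tensors $\chi\tensor\chi=\partial(\chi^2/2)$.
This proves (i).
\end{proof}

For $G=G_F$, condition (ii) uses only Kummer theory.
Further, it is classical that $\chi_a\cup\chi_b=0$ implies $\{a,b\}\in pK_2^M(F)$ \cite[\S15]{Mil71}, so (i) gives the injectivity of $K_2^M(F)/p\to H^2(G_F)$.
Thus any proof of the Main Theorem must either use this injectivity or reprove it.

\end{document}
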